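\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\FG}{\mathrm{FG}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Smoothed Online Metric Matching with a Single Sample:\\ A Short Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Vitercik, and Yang proved that online metric matching in $[0,1]^d$ admits a constant competitive ratio for $d\neq2$ when the servers are arbitrary, the requests are independent and $\sigma$-smooth, and one sample from each request distribution is available. Their proof analyzes two randomized algorithms on trees and bounds the offline optimum by majorization.

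We give a short, self-contained proof of their theorem with one deterministic algorithm. A request that cannot be served in its own cell is sent to the available cell that has so far accepted the fewest outsiders. A counting argument controls this rule, and symmetrization replaces majorization. The competitive ratio is $O(\sigma^{-1})$ for $d=1$, $O(\sigma^{-1/2}\log n)$ for $d=2$, and $O(\sigma^{-1/d})$ for $d\geq3$, with absolute constants. This implies every bound in the original theorem and removes its factor $d^{3/2}$.
\end{abstract}

\section{Introduction}

In online metric matching, an algorithm holds $n$ servers at known points of a metric space. It then sees $n$ requests one at a time and must give each an unused server before seeing the next. It pays the total distance between requests and their servers, and is compared with the best matching in hindsight.

On worst-case inputs, the best deterministic competitive ratio is $2n-1$~\cite{KP93,KMV94}. Randomization gives $O(\log^2n)$ in general metrics~\cite{BBGN14} and $O(\log n)$ in Euclidean spaces of fixed dimension~\cite{GL12}. For i.i.d.\ requests, a model studied in~\cite{GGPW19}, constant ratios are now known in every metric~\cite{BGJ+26,FK26,FMV26}.

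Li, Vitercik, and Yang~\cite{LVY26} consider a smoothed model between these two. Each request has its own distribution on $[0,1]^d$, of density at most $1/\sigma$, and the algorithm sees only one sample from each distribution. Their main theorem gives a ratio independent of $n$ in every dimension except two. The purpose of this paper is to prove that theorem by elementary means.

\subsection{Our Results}

\paragraph{Main result.}
The main theorem of~\cite{LVY26} (Theorem~5.1 in the arXiv version) asserts that there are algorithms with the ratios in the first two rows of Table~\ref{tab:comparison}. We show that one deterministic algorithm achieves the third row (Theorem~\ref{thm:main}). In each column our bound is at most a constant times either earlier bound, so their theorem follows in full. As in~\cite{LVY26}, the algorithm is not told which sample came from which distribution.

\begin{table}[ht]
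\centering
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Algorithm} & $d=1$ & $d=2$ & $d\geq3$\\
\midrule
$\calA_{\mathrm{RS}}$ \cite{LVY26} & $O(\sigma^{-1})$ & $O(\sigma^{-1/2}n^{c})$ & $O(d^{3/2}\sigma^{-1/d})$\\
$\calA_{\mathrm{BBGN}}$ \cite{LVY26} & $O(\sigma^{-1}\log n)$ & $O(\sigma^{-1/2}\log^2n)$ & $O(d^{3/2}\sigma^{-1/d})$\\
\midrule
This paper & $O(\sigma^{-1})$ & $O(\sigma^{-1/2}\log n)$ & $O(\sigma^{-1/d})$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios with one sample per distribution. Here $c=\frac12-\frac{1}{2\log_2(25/12)}\approx0.028$.}
\label{tab:comparison}
\end{table}

\paragraph{Discussion.}
The proof in~\cite{LVY26} imports lemmas on the Random-Subtree algorithm from~\cite{GL12} and on the reassignment algorithm of~\cite{BBGN14}. It also uses a convex-order theorem for Poisson binomial variables and an estimate of the binomial mean deviation. We need none of these, and we quote nothing beyond the inequalities of Cauchy--Schwarz and H\"older. Our bound for $d=2$ improves on those of~\cite{LVY26}, but not on the worst-case bound of~\cite{GL12}.

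\subsection{Technical Overview}

We keep the outline of~\cite{LVY26}: let the samples stand in for the servers, bound the cost on a fixed hierarchy of cells by the fluctuations of the cell counts, and divide by a lower bound on the optimum. Three choices shorten the argument.

The first is the matching rule. Call a request a \emph{guest} of a cell if it lies outside the cell but takes a server inside it. The difficulty in the problem is that guests displace later requests, which become guests elsewhere. We spread guests evenly over the $\Delta$ children of a cell. At any moment, the children that still have servers hold at most $B$ guests in total, where $B$ is the number of guests of the parent plus the excess of requests in the children. The child that runs out $j$-th from last therefore receives at most $1+B/j$ guests. So the number of guests grows by a factor of about $H_\Delta=1+\frac12+\dots+\frac1\Delta$ per level, on every input.

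The second is the hierarchy. The fluctuations of the counts grow by a factor $\sqrt\Delta$ per level, so they absorb the displacement whenever $H_\Delta<\sqrt\Delta$. The dyadic tree of~\cite{LVY26} has $\Delta=2^d$, and the inequality $H_4=25/12>2$ is the source of the exponent $c$ above. We cut one coordinate at a time and take $\Delta=16$ in every dimension. One induction then covers all $d$.

The third is the lower bound on the line. Any matching costs at least the difference between the sum of the requests and the sum of the servers. The first sum has independent terms and fluctuates by $\Omega(\sigma\sqrt n)$, so there is no need to examine subintervals.

\subsection{Related Work}

\paragraph{Sources of the ideas.}
The reduction from servers to samples is due to Yang and Yu~\cite{YY26a}, and the nearest-neighbor estimate~\eqref{eqn:nn} is their Lemma~14 with the dependence on $d$ made explicit. We reprove both. Summing count fluctuations over nested partitions is classical for offline matching~\cite{Dud69,AKT84}, and fixed hierarchies are used online in~\cite{Kan25,LVY26}.

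The closest predecessor of our counting lemma is Lemma~4.3 of Gupta and Lewi~\cite{GL12}, which gives a factor $H_\Delta$ in expectation when the child is chosen at random. Lemma~\ref{lem:guests} is a deterministic counterpart with an additive term. Choosing the tree so that a logarithmic loss per level is dominated also goes back to~\cite{MNP06,GL12}. Preferring the least loaded option is the principle of the Balance algorithm for online $b$-matching~\cite{KP00}. Symmetrization followed by Khintchine's inequality is a standard device in probability.

\paragraph{Further related work.}
Gor, Roy, and Varadarajan~\cite{GRV26} give a randomized $O(\log\Delta\log\log\Delta)$-competitive algorithm on $\Delta$-ary $2$-hierarchically separated trees. They also note that a weaker ratio depending only on $\Delta$ follows from~\cite{GL12} by coarsening the tree. For fixed $d$, either result could supply the cost bound we need, but each rests on a full competitive analysis for trees. The recent results for i.i.d.\ requests~\cite{BGJ+26,FK26,FMV26,Har26} and for Greedy on uniform inputs~\cite{YY26b} assume a common request distribution, so they do not cover the present model.

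\section{Preliminaries}

All points lie in $[0,1]^d$, distances are Euclidean, and sets of points are counted with multiplicity. The server set $S=\{s_1,\dots,s_n\}$ is arbitrary. We assume $n\geq2$, since every algorithm is optimal for $n=1$. The requests $R=(r_1,\dots,r_n)$ are drawn from $\D=\prod_{i=1}^n\D_i$. Before the first request, the algorithm receives an independent draw $Y=\{y_1,\dots,y_n\}$ from $\D$, as an unlabeled set. A distribution is \emph{$\sigma$-smooth}, for $\sigma\in(0,1]$, if it gives every measurable set probability at most its volume divided by $\sigma$.

We write $\cost(\calA;S,R)$ for the cost of an algorithm $\calA$, and $\opt(S,R)$ for the least cost of a perfect matching. Let
\[
\opt(S,\D):=\E[\opt(S,R)]=\E[\opt(S,Y)].
\]
An algorithm is \emph{$\alpha$-competitive} if its expected cost, over $Y$ and $R$, is at most $\alpha\cdot\opt(S,\D)$ for all admissible $S$ and $\D$. Constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ in our results are absolute.

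\subsection{Using the Samples as Servers}

\begin{lemma}[\cite{YY26a}]\label{lem:samples}
For every online algorithm $\calA$ there is an online algorithm $\calA'$ that, given $Y$, satisfies $\cost(\calA';S,R)\leq\opt(S,Y)+\cost(\calA;Y,R)$.
\end{lemma}

\begin{proof}
Compute a min-cost perfect matching $M$ from $Y$ to $S$, and run $\calA$ with server set $Y$. When $\calA$ matches $r$ to $y$, match $r$ to $M(y)$. Now sum the inequality $\norm{r-M(y)}_2\leq\norm{r-y}_2+\norm{y-M(y)}_2$ over the requests.
\end{proof}

\subsection{A Hierarchy of Cells}

Let $h:=\lfloor\log_{16}n\rfloor$, and number the coordinates modulo $d$. We define partitions $\calH_0,\dots,\calH_h$ of the cube into \emph{cells}. The only cell of $\calH_0$ is the whole cube, called the \emph{root}. To obtain $\calH_k$, cut each cell of $\calH_{k-1}$ along coordinate $k$ into $16$ equal slabs, called its \emph{children}. A point on a cut belongs to the upper slab. Thus $|\calH_k|=16^k$. The cells of $\calH_h$ are the \emph{leaves}.

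In $\calH_{k-1}$, every coordinate has been cut at least $\lfloor(k-1)/d\rfloor\geq k/d-1$ times. Hence, for $1\leq k\leq h+1$, every cell of $\calH_{k-1}$ has diameter at most
\begin{equation}\label{eqn:diam}
\ell_k:=16\sqrt d\cdot16^{-k/d}.
\end{equation}
For a cell $C$, let $\hat y(C)$ and $\hat r(C)$ be the numbers of points of $Y$ and of $R$ in $C$.

\section{Fewest-Guests Algorithm}

In this section the server set is $Y$. A cell is \emph{open} while it contains an unused server, and \emph{closed} otherwise. A request is a \emph{guest} of a cell $C$ if it lies outside $C$ and is matched to a server in $C$.

The \emph{Fewest-Guests} algorithm $\FG$ walks each arriving request from the root to a leaf. At a non-leaf cell $Q$ it applies the following rule.
\begin{enumerate}
\item[(a)] If the request lies in an open child of $Q$, move to that child.
\item[(b)] Otherwise, move to an open child of $Q$ with the fewest guests so far.
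\end{enumerate}
At the leaf, the request takes an unused server. Ties are broken by a fixed order on cells and on points. The root is open whenever a request arrives, and an open non-leaf cell has an open child, so the walk is well defined. A request becomes a guest of a cell exactly when it enters that cell by rule~(b).

Let $g(C)$ be the number of guests of $C$ at the end of the run, and let $G_k:=\sum_{C\in\calH_k}g(C)$. The following bound needs no smoothness.

\begin{theorem}\label{thm:guests}
If $Y$ and $R$ are drawn independently from $\D=\prod_{i=1}^n\D_i$, then $\E[G_k]\leq36\sqrt{16^kn}$ for $0\leq k\leq h$.
\end{theorem}

It rests on one deterministic inequality, which we prove in Section~\ref{sec:proof-guests}.

\begin{lemma}\label{lem:guests}
For all $Y$ and $R$ and every non-leaf cell $Q$,
\[
\sum_Cg(C)\leq16+H_{16}\cdot B,\qquad\text{where}\quad B:=g(Q)+\sum_C\bigl(\hat r(C)-\hat y(C)\bigr)^+
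\]
and both sums range over the children $C$ of $Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:guests}]
Put $a_k:=\sqrt{16^kn}$ and $\mu(C):=\sum_i\D_i(C)$. The difference $\hat r(C)-\hat y(C)$ is symmetric about zero and has variance at most $2\mu(C)$. So its positive part has mean at most $\frac12\sqrt{2\mu(C)}\leq\sqrt{\mu(C)}$. Since $\sum_{C\in\calH_k}\mu(C)=n$, Cauchy--Schwarz gives
\[
\sum_{C\in\calH_k}\E\bigl[(\hat r(C)-\hat y(C))^+\bigr]\leq\sum_{C\in\calH_k}\sqrt{\mu(C)}\leq a_k.
\]
We now induct on $k$. The root has no guests, so $G_0=0$. For $1\leq k\leq h$, sum Lemma~\ref{lem:guests} over $Q\in\calH_{k-1}$ and take expectations. We have $H_{16}<3.5$ and $a_{k-1}=a_k/4$, and $16^k\leq a_k$ because $16^k\leq n$. Therefore
\[
\E[G_k]\leq16^k+H_{16}\bigl(\E[G_{k-1}]+a_k\bigr)\leq a_k+3.5\,(9a_k+a_k)=36a_k.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:guests}}\label{sec:proof-guests}

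We first show that \emph{just before any arrival, the open children of $Q$ have at most $B$ guests in total}. Fix such a moment. Let $\calF$ be the set of closed children, and let $\gamma$ be the number of guests that the open children have so far. Consider the past requests that either took a server in a closed child or are guests of an open child. There are $\sum_{C\in\calF}\hat y(C)+\gamma$ of them, and all passed through $Q$.

None of these requests lies in an open child. Indeed, that child was also open when the request arrived, so rule~(a) would have sent the request there, and it would be of neither kind. Each of them is therefore a guest of $Q$ or lies in a closed child. Hence
\[
\sum_{C\in\calF}\hat y(C)+\gamma\leq g(Q)+\sum_{C\in\calF}\hat r(C),
\]
which gives $\gamma\leq B$.

Every child is closed at the end. List the children as $C_1,\dots,C_{16}$, from the last to close to the first, placing those without servers at the end of the list. Suppose that $C_j$ has a guest, and consider the moment just before its last guest arrives. Then $C_j$ is open, and so are $C_1,\dots,C_{j-1}$. Rule~(b) is about to choose $C_j$, so each of these $j$ children already has at least $g(C_j)-1$ guests. Thus $j\,(g(C_j)-1)\leq B$, that is,
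\[
g(C_j)\leq1+B/j.
\]
This also holds if $C_j$ has no guests. Summing over $j$ proves the lemma.\qed

\section{Euclidean Metrics}

We now state the main theorem.

\begin{theorem}[Main Theorem]\label{thm:main}
Let the servers in $[0,1]^d$ be arbitrary, and let the requests be drawn independently from $\sigma$-smooth distributions $\D_1,\dots,\D_n$. There is a deterministic algorithm that, given an unlabeled set of one sample from each $\D_i$, has competitive ratio
\[
\begin{cases}
O(\sigma^{-1}),&d=1,\\
O(\sigma^{-1/2}\log n),&d=2,\\
O(\sigma^{-1/d}),&d\geq3.
\end{cases}
\]
\end{theorem}

The theorem compares the following two estimates, which are proved in the next two subsections.

\begin{lemma}\label{lem:upper}
If $Y$ and $R$ are drawn independently from $\D=\prod_{i=1}^n\D_i$, then
\[
\E[\cost(\FG;Y,R)]\leq
\begin{cases}
O(\sqrt n),&d=1,\\
O(\sqrt n\log n),&d=2,\\
O(\sqrt d\,n^{1-1/d}),&d\geq3.
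\end{cases}
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
If every $\D_i$ is $\sigma$-smooth, then for every $S$,
\[
\opt(S,\D)\geq
\begin{cases}
\Omega(\sigma\sqrt n),&d=1,\\
\Omega(\sqrt d\,\sigma^{1/d}n^{1-1/d}),&d\geq2.
\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:samples} to $\FG$. The resulting algorithm is deterministic and uses only the locations of the samples. Its expected cost is at most $\opt(S,\D)+\E[\cost(\FG;Y,R)]$. Divide by $\opt(S,\D)$ and apply Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}

Suppose that $\FG$ matches $r$ to $y$. If the two points share a leaf, then by~\eqref{eqn:diam} and $16^{h+1}>n$ their distance is at most $\ell_{h+1}\leq16\sqrt d\,n^{-1/d}$. Otherwise, let $\calH_k$ be the first partition that separates them. Then $r$ is a guest of a cell of $\calH_k$, and the distance is at most $\ell_k$. So Theorem~\ref{thm:guests} gives, with $q:=16^{1/2-1/d}$,
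\[
\E[\cost(\FG;Y,R)]\leq n\ell_{h+1}+\sum_{k=1}^h\ell_k\,\E[G_k]
\leq16\sqrt d\,\Bigl(n^{1-1/d}+36\sqrt n\sum_{k=1}^hq^k\Bigr).
\]
For $d=1$ we have $q=1/4$, and the last sum is at most $1/3$. For $d=2$ it equals $h\leq\log_{16}n$. For $d\geq3$ we have $q\geq16^{1/6}>3/2$, so it is at most $3q^h\leq3n^{1/2-1/d}$.\qed

\subsection{Proof of Lemma~\ref{lem:lower}}

Let $x$ have a $\sigma$-smooth distribution, and let $A$ be a fixed set of $m\geq1$ points. We claim that, in every dimension,
\begin{equation}\label{eqn:nn}
\E\Bigl[\min_{a\in A}\norm{x-a}_2\Bigr]\geq\frac{\sqrt d}{8e}\Bigl(\frac\sigma m\Bigr)^{1/d}.
\end{equation}
Let $\rho$ be twice the right-hand side. A Euclidean ball of radius $\rho$ lies in an $\ell_1$-ball of radius $\sqrt d\rho$, whose volume is
\[
(2\sqrt d\rho)^d/d!\leq(2e\rho/\sqrt d)^d=2^{-d}\sigma/m.
\]
By smoothness and a union bound, $x$ is within distance $\rho$ of $A$ with probability at most $1/2$. This proves~\eqref{eqn:nn}.

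For $d\geq2$, each request pays at least its distance to the nearest server. Summing~\eqref{eqn:nn} over the requests, with $A=S$, gives the bound.

For $d=1$, the triangle inequality gives $\opt(S,R)\geq|\sum_ir_i-\sum_is_i|$, and likewise for $Y$. With $z_i:=r_i-y_i$, it follows that
\[
2\,\opt(S,\D)=\E[\opt(S,R)+\opt(S,Y)]\geq\E\Bigl|\sum_iz_i\Bigr|.
\]
The $z_i$ are independent and symmetric. Hence $\sum_iz_i$ has the same law as $T:=\sum_i\varepsilon_iz_i$, where the $\varepsilon_i$ are independent uniform signs. For fixed $z$ we have $\E_\varepsilon T^2=\norm z_2^2$ and $\E_\varepsilon T^4\leq3\norm z_2^4$. H\"older's inequality $\E_\varepsilon T^2\leq(\E_\varepsilon|T|)^{2/3}(\E_\varepsilon T^4)^{1/3}$ then yields Khintchine's bound
\[
\E_\varepsilon|T|\geq\frac{\norm z_2}{\sqrt3}\geq\frac{1}{\sqrt{3n}}\sum_i|z_i|.
\]
Finally, conditioning on $y_i$ and applying~\eqref{eqn:nn} with $A=\{y_i\}$ gives $\E|z_i|\geq\sigma/(8e)$. Therefore $\opt(S,\D)\geq\sigma\sqrt n/(16\sqrt3\,e)$.\qed

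\section{Discussion and Future Directions}

Lemma~\ref{lem:guests} holds for every input, and the cell counts do not depend on the order of the requests. Theorem~\ref{thm:main} therefore remains true if an adversary chooses the arrival order after seeing all samples and all requests.

In the plane, each of the $\Theta(\log n)$ levels contributes equally to our cost bound, and our argument does not give a constant ratio. It would be interesting to know whether a constant is achievable there with one sample per distribution. One may also ask whether the factor $\sigma^{-1}$ on the line can be reduced by adapting the cells to the samples.

\end{document}
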